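\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Arbitrary blow-up sets]{Arbitrary blow-up sets for the prescribed scalar curvature problem on $\Sp^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the prescribed scalar curvature problem on $\Sp^N$ for a fixed rotationally symmetric function with a non-degenerate positive local maximum between the poles. We prove that, in all sufficiently large dimensions, every non-empty compact subset of the sphere of local maxima is the blow-up set of a sequence of positive solutions. The normalized volumes of these solutions can be made to converge to any probability measure on that set. The solutions are obtained by a Lyapunov--Schmidt reduction, without symmetry, around a web of chains of bubbles in which each chain is tied to two larger bubbles of the previous generation.
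\end{abstract}

\maketitle

\section{Introduction}

The prescribed scalar curvature problem asks which functions $\tilde K$ on the round sphere $\Sp^N$ are scalar curvatures of conformal metrics. Up to a constant factor in $\tilde K$, one has to solve
\[
\Delta_{\Sp^N}v-\tfrac{N(N-2)}4v+\tilde Kv^{\frac{N+2}{N-2}}=0,\qquad v>0\quad\text{on }\Sp^N .
\]
With $2^*=\frac{2N}{N-2}$, stereographic projection turns this into
\begin{equation}\label{prob}
\Delta u+K(y)u^{2^*-1}=0,\quad u>0\quad\text{in }\R^N,\qquad u\in D^{1,2}(\R^N).
\end{equation}
There are obstructions to existence \cite{KW}, and the existence theory \cite{BC,CY,Li,SZ} depends on knowing how compactness can fail. For smooth positive $\tilde K$, a sequence of solutions has bounded energy and blows up at finitely many points if $N=3,4$, or if $\tilde K$ is flat enough at its critical points \cite{Li,SZ}. Chen and Lin \cite{CL} found blow-up with unbounded energy for $N\ge7$.

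Wei and Yan \cite{WY} showed that unbounded energy occurs for very simple fixed functions. If $N\ge5$ and $K=K(|y|)$ has a local maximum of order $m\in[2,N-2)$ at $r_0>0$, then \eqref{prob} has solutions whose bubbles fill a great circle of $\{|y|=r_0\}$. Peng, Wang and Wei \cite{PWW} weakened the symmetry assumption. Guo, Musso, Peng and Yan \cite{GMPY} added a second circle. Duan, Musso and Wei \cite{DMW}, looking for a concentration pattern that is not planar, doubled the circle into two parallel ones which merge in the limit. Ji and Pu \cite{JP} recently showed that the solution set can be finite when $m=N-2$; their paper also reviews recent results for non-radial $K$. We refer to \cite{Leung} for blow-up with specially designed functions $K$, to \cite{LWX} for bubbles on lattices, and to \cite{DMPP} for sign-changing solutions of the Yamabe equation that concentrate on linked circles and on a torus.

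These constructions raise the question of which concentration patterns are possible for a given $K$. In \cite{WY,GMPY,DMW} the pattern is made of great circles, and each solution is described by a few parameters. We answer the question on the sphere $\{|y|=r_0\}$ in high dimensions: every pattern occurs. Our assumption is
\\[2mm]
${\bf H}$: $K=K(|y|)\in C^3(\R^N)\cap L^\infty(\R^N)$, and $K(r_0)>0$, $K'(r_0)=0$, $K''(r_0)<0$ for some $r_0>0$.

\begin{theorem}\label{main}
There is an absolute constant $N_0$ with the following property. Let $N\ge N_0$ and let $K$ satisfy ${\bf H}$. Let $S\subset\{|y|=r_0\}$ be any non-empty compact set, and let $\mathfrak m$ be any Borel probability measure on $S$. Then \eqref{prob} has a sequence of solutions $u_n$ such that:
\begin{itemize}
\item[(i)] The blow-up set of $(u_n)$ is $S$. That is, for each $x\in S$ there are $x_n\to x$ with $u_n(x_n)\to\infty$, and $(u_n)$ is bounded on compact subsets of $\R^N\setminus S$.
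\item[(ii)] $\int u_n^{2^*}\to\infty$, and $u_n^{2^*}dy\big/\int u_n^{2^*}$ converges weakly to $\mathfrak m$.
\item[(iii)] A subsequence converges in $L^{2^*-1}(\R^N)$ and in $C^2_{\rm loc}(\R^N\setminus S)$ to a positive distributional solution of $\Delta u+Ku^{2^*-1}=0$ in $\R^N$, which is unbounded near every point of $S$.
\end{itemize}
\end{theorem}

For example, the single polynomial $\tilde K(\xi)=2-\xi_{N+1}^2$ has every non-empty compact subset of the equator as a blow-up set: a point, a Cantor set, a wild knot, a closed cap, or the whole equator. Part (iii) may be compared with the singular solutions in \cite{Tal,DYY}, where the singularity is a point and $K$ is constructed together with the solution.

\begin{remark}
Some restriction on $N$ is necessary, by \cite{Li,SZ}. We do not compute $N_0$. We use large $N$ to make a bubble interact mainly with its two neighbours, and to discard distant interactions by crude bounds. The formal balance of scales suggests that the theorem holds for $N\ge7$, but we do not prove this.
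\end{remark}

Let us describe the proof. A row of small bubbles along a geodesic of $\{|y|=r_0\}$ behaves like a stretched string, whose tension is fixed by the spacing. Our main observation is that such a string can be \emph{tied to a single much larger bubble}. Near the end, the logarithms of the sizes decrease geometrically from the size of the large bubble to that of the string. The string pulls the large bubble only with its own small tension. So any two bubbles of a solution can be joined by a finer string, at almost no cost to the solution.

We start with finitely many great circles of bubbles, and tie them together so that the only remaining degeneracy comes from the rotations. We then add generations of shorter and finer strings, which become dense near $S$ and shrink to $S$. Each generation is chosen after the previous solution has been found. To keep the earlier bubbles in place we prove that the linearized reduced problem is invertible, with a loss that is negligible compared with the tension of the new strings.

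We take from \cite{WY} the use of the number of bubbles as a parameter and of weighted maximum norms, and from \cite{PWW} the use of local Pohozaev identities to compute the multipliers. Balanced networks appear in the work of Kapouleas \cite{Kap} on constant mean curvature surfaces, and of Ao, Musso, Pacard and Wei \cite{AMPW} on subcritical equations. A closed chain of bumps without symmetry is treated in \cite{DWY}.

\medskip
{\bf Structure of the paper.} Section \ref{s2} describes the approximate solutions. Section \ref{s3} reduces the problem to finitely many equations, which are solved in Section \ref{s4}. Appendix \ref{aA} contains the expansion of these equations, and Appendix \ref{aB} proves two elementary lemmas.

\medskip
{\bf Notation.} We may assume $r_0=1$ and $K(1)=1$. Put
\[
q=N-2,\quad p=2^*-1,\quad \Sp=\{|y|=1\},\quad \hat x=\frac x{|x|},\quad U_{x,\mu}(y)=\Big(\frac{\mu}{\mu^2+|y-x|^2}\Big)^{q/2},
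\]
and $U=U_{0,1}$. We multiply Lebesgue measure by a constant so that $\int U^p=1$, and set $\Gamma f(y)=\int|y-y'|^{-q}f(y')\,dy'$. Then $U_{x,\mu}=\Gamma U_{x,\mu}^p$. It suffices to solve
\begin{equation}\label{int}
u=\Gamma(Ku^p),\qquad 0<u\le C(1+|y|)^{-q},
\end{equation}
since $(Nq)^{q/4}u$ then solves \eqref{prob}. We write
\[
\kappa=-\frac{K''(1)}N\int y_1^2U^{2^*}>0,\qquad\alpha=\frac{q+2}{q-2},
\]
and $x\wedge v$ for the skew map $y\mapsto(x\cdot y)v-(v\cdot y)x$.

\section{The approximate solutions}\label{s2}

\subsection{Chains}
For a tension $T>0$ define $\ell=\ell(T)$ and $\mu=\mu(T)$ by
\[
T\ell=\kappa\mu^2=(\mu/\ell)^q .
\]
Thus $T$ is proportional to $\ell^\alpha$, and $\mu$ to $\ell^{q/(q-2)}$. Consider points $\theta_0<\dots<\theta_{M+1}$ on a line, with sizes $\mu_i>0$. Put $d_i=\theta_{i+1}-\theta_i$, $L=\sum d_i$ and $w_{ij}=(\mu_i\mu_j)^{q/2}|\theta_i-\theta_j|^{-q}$. The end sizes $\mu_0,\mu_{M+1}$ are given. The equations of a chain are
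\begin{equation}\label{flat}
\sum_{j\le i<j'}\frac{w_{jj'}}{\theta_{j'}-\theta_j}=T\quad(0\le i\le M),\qquad \sum_{j\ne i}w_{ij}=\kappa\mu_i^2\quad(1\le i\le M).
\end{equation}

\begin{lemma}\label{chain}
Let $N$ be large and $\ep=q^{-3}$.

{\rm(a)} There are $l_\infty,s_\infty\in[1,3]$ such that $d_i=l_\infty\ell$, $\mu_i=s_\infty\mu$ solves the doubly infinite version of \eqref{flat}.

{\rm(b)} Let $\Theta$ be large, $M\ge\Theta^{100}$ and $\mu_0,\mu_{M+1}\in[3\mu,\Theta\mu]$. Then \eqref{flat} has a solution, smooth in $(T,\mu_0,\mu_{M+1})$, with
\[
\ell\le d_i\le C\Theta^{2/3}\ell,\qquad \mu\le\mu_i\le C\Theta\mu,\qquad L=\ell\,(Ml_\infty+O(\Theta^2)).
\]
Moreover $\mu_i\le C\mu_1$ for $1\le i\le 3M/4$, and symmetrically at the other end. For $\Theta\le i\le M-\Theta$ we have $d_i\le3\ell$ and $\mu_i\le3\mu$. The solutions in {\rm(a)} and {\rm(b)} satisfy
\begin{equation}\label{long}
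\sum_{h\ge2}h^4\sup_{|i-j|=h}w_{ij}\le\ep T\ell .
\end{equation}

{\rm(c)} Suppose that a variation $\delta$ of $(d_i,\mu_i,T)$ satisfies the linearization of \eqref{flat} up to relative errors at most $\Delta$. Put $\Delta'=|\delta\log T|+|\delta\log\mu_0|+|\delta\log\mu_{M+1}|$. Then
\begin{gather*}
|\delta\log d_i|+|\delta\log\mu_i|\le C(\Delta+\Delta'),\\
\delta\log L=\alpha^{-1}\delta\log T+O(\Delta+\Delta'\Theta^2/M).
\end{gather*}
For bounded variations of the solution in {\rm(a)}, the first bound holds with $\Delta'=|\delta\log T|$, and $\delta\log d_i=\alpha^{-1}\delta\log T+O(\Delta)$.
\end{lemma}

The proof is in Appendix \ref{aB}.

\subsection{Webs}
Fix $\gamma>0$, small in terms of $N$. Let $k$ be a large integer. For $g\ge0$ put
\[
\ell_0=\frac{2\pi}{kl_\infty},\quad \ell_g=\ell_0^{(1+\gamma)^g},\quad r_g=\ell_g^{\gamma/4},\quad\eta_g=\ell_g^{1/q},\quad\delta_g=10^{-12}2^{-g},
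\]
and define $T_g$ by $\ell(T_g)=\ell_g$. (The symbol $r_0$ has this meaning from now on.)

Constants $C,c$ do not depend on $k$ or on the generation $g$, and $o(1)$ tends to zero uniformly as $k\to\infty$. A quantity is \emph{moderate} if it is at most $e^{C(g+1)^2}$; we denote such quantities by $\mathsf C_g$. Note that $\sum_g\mathsf C_g\ell_g^{\,c}=o(1)$ for every $c>0$. When a generation $g$ is under discussion, $A\lesssim B$ means that $|A|\le\ell_g^{-C'\gamma}B$ for $k$ large, where $C'$ depends only on $N$. Thus $\lesssim$ ignores moderate factors and the differences of scale between neighbouring generations. Since $\gamma$ is small, it does not ignore $\eta_g$.

An arc is a geodesic arc of $\Sp$. The distance between two $2$-planes is the largest distance from a unit vector of one to the other. Given a non-increasing sequence $\rho_g>0$, a \emph{web of depth $n$} consists of finite families $\cA_0,\dots,\cA_n$ with the following properties.
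\begin{itemize}
\item[(W1)] The elements of $\cA_0$ are great circles, called \emph{rings}. For $g\ge1$, each $e\in\cA_g$ is an arc with two \emph{parents} in $\cA_{g-1}$, and its ends lie within $3r_{g-1}$ of them. We call $e$ their \emph{child}. Its length $L_e$ lies in $[\rho_g,\pi-\rho_1]$, and $\#\cA_g\le C\delta_g^{-N-1}$. For $g\ge2$, we have $L_e\le C\delta_g$ and $e$ lies within $C\delta_g$ of $S$.
\item[(W2)] Two distinct elements of $\cA_0\cup\dots\cup\cA_g$ span planes at distance at least $\rho_g$. Their great circles are at distance at least $\rho_g$, unless one is a parent of the other.
\item[(W3)] Let $g\ge1$, $x\in\Sp$ with ${\rm dist}(x,S)\le10^6\delta_g$, and let $\omega\in T_x\Sp$ be a unit vector. Then some $e\in\cA_g$ contains a subarc of length $\delta_g$ in $B(x,\delta_g)$, with direction within $1/100$ of $\omega$.
\end{itemize}
We identify a great circle with its plane.

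\begin{lemma}\label{web}
There are numbers $\rho_g$, with $1/\rho_g$ moderate, such that for $k$ large the following holds.

{\rm(a)} There is a web $(\cA_0,\cA_1)$, independent of $k$, whose rings span $\R^N$, and there are weights $\beta_e>0$, $e\in\cA_1$, with this property. For any two rings $A\ne B$, the ends $a_e\in A$, $b_e\in B$ of their common children satisfy
\begin{equation}\label{bal}
\sum_e\beta_e\,a_e\otimes b_e=0,\qquad {\rm span}\{a_e\otimes b_e\}=A\otimes B .
\end{equation}

{\rm(b)} Every web of depth $g\ge1$ extends to one of depth $g+1$, in which the new arcs end on their parents.

In {\rm(a)}, with $g=0$, and in {\rm(b)}, the web properties persist if the ends of the arcs of $\cA_{g+1}$ are moved by at most $3r_g$. The extensions can be chosen so that the normalized length measure of $\cA_g$ converges weakly to $\mathfrak m$ as $g\to\infty$.
\end{lemma}

This is also proved in Appendix \ref{aB}.

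\subsection{Admissible configurations}
We attach \emph{reference values} $(x_i^\circ,\mu_i^\circ)$ to a web. A ring carries $k$ equally spaced points of size $s_\infty\mu(T_0)$.

An arc $e\in\cA_g$, $g\ge1$, has two \emph{anchors}, which are bubbles of its parents. We require the ends of $e$ and the end sizes $\mu_0^\circ,\mu^\circ_{M+1}$ to be the directions $\hat x$ and the sizes of these anchors in some admissible configuration of depth $g-1$, as defined below. By (W2) the anchors are at distance at least $\rho_g/2$ from the ends of the parents, so their sizes are comparable to $\mu(T_{g-1})$. Lemma \ref{chain} therefore applies with
\[
\Theta=C(\ell_{g-1}/\ell_g)^{q/(q-2)} .
\]
Put $\bar T_e=T_g$ if $g\ge2$, and $\bar T_e=\beta_eT_1\sin L_e$ if $g=1$. Take $M=\lfloor L_e/(l_\infty\ell(\bar T_e))\rfloor$. By the formula for $L$ and the intermediate value theorem, there is $T_e=\bar T_e(1+O(\ell_g^{1/2}))$ for which the chain has length $L_e$. We place it on $e$ by arclength, and call $1,\dots,M$ the \emph{bubbles of $e$}. The indices $0$ and $M+1$ stand for the anchors. An anchor thus has one set of reference values in its parent and another as an end of $e$.

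A configuration $\Xi=(x_i,\mu_i)$ of depth $n$ assigns a centre and a size to every bubble of $\cA_0,\dots,\cA_n$. Put $z_i=|x_i|-1$. We call $\Xi$ \emph{admissible} if, along each $e\in\cA_g$ and with $d_i$ the reference spacings,
\begin{equation}\label{adm}
|\hat x_i-x_i^\circ|,\quad \frac{|(\hat x_{i+1}-x_{i+1}^\circ)-(\hat x_i-x_i^\circ)|}{d_i},\quad\Big|\log\frac{\mu_i}{\mu_i^\circ}\Big|,\quad\frac{|z_i|}{\mu_i}\quad\le\ r_g .
\end{equation}
The anchors are included in the first three conditions. For a curve $\Xi(\tau)$, let $\|\dot\Xi\|_e$ be the largest $\tau$-derivative, in absolute value, of the expressions whose absolute values appear in \eqref{adm}. Let $\|\dot\Xi\|_g$ be the maximum over $e\in\cA_0\cup\dots\cup\cA_g$.

From now on we write
\[
U_i=U_{x_i,\mu_i},\quad t_i=\mu_i^{q/2},\quad d_{ij}=|\hat x_i-\hat x_j|,\quad w_{ij}=t_it_jd_{ij}^{-q}.
\]
Let $V_g$ be the sum of the $U_i$ of generation $g$, and let $W_g=V_0+\dots+V_g$ and $W=W_n$. When $g$ is fixed we put $\ell=\ell_g$, $T=T_g$, $\mu=\mu(T_g)$, $t=\mu^{q/2}$ and $\eta=\eta_g$. Then $\mu/\ell\lesssim\eta^2$, and the sum of the $t_i$ over generation $g$ is $\lesssim t/\ell$. In particular $\sum_it_i\le1$. We say that $n\ge g$ is \emph{near} $g$ if $\ell_n\ge\ell_g^{100q}$. In that case $n-g\le C$.

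\begin{lemma}\label{geo}
Let $\Xi$ be admissible of depth $n$ and let $\rho=\rho_n$. For $e\in\cA_g$ let $\cN_e$ be the set of bubbles of $e$, of its parents and of its children. If $n$ is near $g$, then:

{\rm(i)} The bubbles of $\cN_e$ satisfy $\mu\lesssim\mu_j\lesssim\mu$ and are $\gtrsim\ell$ apart. A ball of radius $r\ge\ell$ contains $\lesssim r/\ell$ of them.

{\rm(ii)} If $j$ and $j'$ are bubbles of a parent and of its child in $\cN_e$, and $0$ is the anchor they share, then $d_{jj'}\ge c\rho(d_{0j}+d_{0j'})$.

{\rm(iii)} Within distance $\rho/4$ of $e$, the sum $\sum_{j\notin\cN_e}U_j$ is moderate.

For every $n$ we also have:

{\rm(iv)} Given $\dot\Xi$, there are $B\le\mathsf C_n\|\dot\Xi\|_n$ and a smooth vector field $X$, supported in $\{1/2<|y|<2\}$, such that
\begin{equation}\label{XB}
|X|+|\nabla X|\le B,\qquad|\dot x_i-X(x_i)|+|\dot\mu_i|+|\dot z_i|\le B\mu_i\quad\text{for all }i .
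\end{equation}
\end{lemma}

\begin{proof}
Call a generation $h$ \emph{old} if $r_h>\rho^2$. Then $1/\ell_h\le\mathsf C_n$, so $V_h$ and the inverse sizes of its bubbles are at most $\mathsf C_n$. If $n$ is near $g$, no generation $h\ge g-1$ is old.

Consider the generations that are not old. Their bubbles lie within $2\rho^2$ of their arcs. By (W2), bubbles of different arcs are $\rho/2$ apart, unless the arcs are parent and child. In that case (W2) and \eqref{adm} show that $\hat x_{j'}-\hat x_0$ makes an angle at least $c\rho$ with the plane of the parent, while $\hat x_j-\hat x_0$ makes an angle $O(\rho^2)$ with it. This gives (ii). Lemma \ref{chain}(b) now gives (i), and $\sum t_j\le1$ gives (iii).

These separations also show that $x_i\mapsto\partial_\tau\hat x_i$ is Lipschitz on the bubbles that are not old, with constant $\mathsf C_n\|\dot\Xi\|_n$. Extend it, mollify and cut off to obtain $X$. For old bubbles \eqref{XB} costs only the factor $1/\mu_i\le\mathsf C_n$.
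\end{proof}

\section{Finite dimensional reduction}\label{s3}

Let $Z_0=y\cdot\nabla U+\frac q2U$ and $Z_a=\partial_aU$ for $1\le a\le N$. These functions span the kernel of the linearized equation at $U$ in $D^{1,2}(\R^N)$; see \cite{Rey}. Fix $\zeta=(\zeta_0,\dots,\zeta_N)$ in $C_c^\infty(B_1)$ with $\int\zeta_aZ_b=\delta_{ab}$. For a bubble $i$ put $\zeta^i(y)=\mu_i^{-(N+2)/2}\zeta((y-x_i)/\mu_i)$, so that $|\zeta^i|\le CU_i^p$. For admissible $\Xi$ we look for $u$ and $c_i\in\R^{N+1}$ with
\begin{equation}\label{proj}
u=\Gamma\Big(Ku^p+\sum_ic_i\cdot\zeta^i\Big),\qquad\int\zeta^i(u-W)=0\quad\text{for all }i .
\end{equation}
Put $E_j=t_j\mu_j(\mu_j+|y-x_j|)^{-N-1}$. Then $U_j^p\le CE_j$ and $\Gamma E_j\le CU_j$. Also
\begin{equation}\label{KE}
|K-1|U_j^p\le C(\mu_j+|y-x_j|)^2U_j^p,\qquad |K-1|U_j^p\le C\mu_jE_j .
\end{equation}

\begin{lemma}\label{exc}
Let $\sum_g$ denote a sum over the bubbles of generation $g$. If $0\le u'\le2W_{g-1}$, then
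\begin{gather}
0\le(u'+V_g)^p-u'^p-\textstyle\sum_gU_j^p\lesssim\eta_g\big(u'^p+\sum_gE_j\big),\label{exc1}\\
\textstyle\sum_g\int U_j^p(W_g-U_j)\lesssim\eta_g .\label{exc2}
\end{gather}
Consequently $W^p-\sum U_j^p\le o(1)\sum E_j$, $\Gamma W^p\le CW$ and $\sum_{i\ne j}\int U_i^pU_j=o(1)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{geo} to the first $g$ generations and the rings. There is $\ell'$ with $\ell\lesssim\ell'\le\ell$ such that $u'+V_g-U_j\lesssim t\ell^{-q}\lesssim U_j$ in $B(x_j,\ell')$, for each $j$ of generation $g$. In this ball the quantity in \eqref{exc1} is $\lesssim U_j^{p-1}t\ell^{-q}\lesssim(\mu/\ell)E_j$. Outside all these balls, H\"older's inequality gives
\[
V_g^p\lesssim\Big(\sum\nolimits_g\frac{t^p}{|y-x_j|^{N+1}}\Big)\Big(\sum\nolimits_g\frac1{|y-x_j|^{q/4}}\Big)^{4/q}\lesssim\frac\mu\ell\sum\nolimits_gE_j .
\]
Since $(u'+V_g)^p-u'^p\le C(\eta u'^p+\eta^{-1}V_g^p)$ and $\mu/\ell\lesssim\eta^2$, we obtain \eqref{exc1}.

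The function $W_g-U_j$ is superharmonic. Hence $\int U_j^p(W_g-U_j)\le t_j(W_g-U_j)(x_j)\lesssim(\mu/\ell)^q\lesssim\ell^2$. There are $\lesssim1/\ell$ terms, so \eqref{exc2} holds. The last assertions follow by induction on $g$ with $u'=W_{g-1}$, and from $\int U_i^pU_j=\int U_j^pU_i$.
\end{proof}

\begin{lemma}\label{lin}
If $|\phi_0|\le W$ and $|b_i|\le1$, the problem
\[
\phi-\Gamma(pW^{p-1}\phi)-\sum\Gamma(c_i\cdot\zeta^i)=\phi_0,\qquad\int\zeta^i\phi=b_i
\]
has a unique solution with $\phi/W$ bounded. It satisfies $|\phi|\le CW$ and $|c_i|\le C$.
\end{lemma}

\begin{proof}
On $U\cdot L^\infty$ the operator $\phi\mapsto\Gamma(pU^{p-1}\phi)$ is compact, being a multiple of the Green operator of the conformal Laplacian on $L^\infty(\Sp^N)$. So the problem is Fredholm of index zero, for any number of bubbles. For the single bubble $U$ it is injective: testing with $U^{p-1}Z_a$ gives $c=0$, and then $\phi$ lies in the span of the $Z_a$ and vanishes. The lemma therefore holds for one bubble, with a scale invariant constant.

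In general, solve the problem for $U_i$ with data $(\phi_0U_i/W,b_i)$. This gives $|\phi_i|\le CU_i$. Put $\phi=\sum\phi_i$. The error in the equation is at most
\[
C\,\Gamma\sum(W^{p-1}-U_i^{p-1})U_i=C\,\Gamma\Big(W^p-\sum U_i^p\Big)=o(1)W .
\]
The error in the constraints is at most $C\int U_i^p(W-U_i)=o(1)$. A Neumann series gives a bounded right inverse, which is the inverse because the index is zero.
\end{proof}

We also need derivatives in $\Xi$. Given $(\dot\Xi,X,B)$ as in \eqref{XB}, let $\Phi_\tau={\rm id}+\tau X$ and $D\phi=\partial_\tau(\phi_\tau\circ\Phi_\tau)|_{\tau=0}$. Then $|DU_j|\le CBU_j$ and $|D\zeta^j|\le CBU_j^p$. After the change of variables $\Phi_\tau$, the kernel of $\Gamma$ has logarithmic derivative $O(B)$, because $X$ is Lipschitz. Since $|D|y||\le CB(\mu_j+|y-x_j|)$, the bounds \eqref{KE} hold for $DK/B$ in place of $K-1$.

\begin{proposition}\label{red}
For $k$ large and $\Xi$ admissible, \eqref{proj} has a solution $(u^n,c^n)$ with $|u^n-W|\le o(1)W$. It is unique among functions with $|u-W|\le cW$, and is $C^1$ in $\Xi$. Let $(u^g,c^g)$ be the solution for the truncation of $\Xi$ to depth $g$, with $u^{-1}=0$ and with $c^g_i=0$ for absent bubbles. Then
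\begin{equation}\label{tel}
|u^g-u^{g-1}-V_g|\lesssim\eta_gW_g,\qquad|c_i^g-c_i^{g-1}|\lesssim\eta_g .
\end{equation}
The derivatives $D$ of these differences obey the same bounds multiplied by $B$.
\end{proposition}

\begin{proof}
With $u=W+\phi$, problem \eqref{proj} is that of Lemma \ref{lin} with $b_i=0$ and
\[
\phi_0=\Gamma\Big(K(W+\phi)^p-pW^{p-1}\phi-\sum U_j^p\Big).
\]
By Lemma \ref{exc} and \eqref{KE}, this is $o(1)W$ at $\phi=0$. It has a small Lipschitz constant in the norm $\sup|\phi|/W$ on the ball $|\phi|\le cW$. The contraction principle and the implicit function theorem give the first assertions.

Let $\tilde u=u^{g-1}+V_g$, $\psi=u^g-\tilde u$ and $\mathcal V=pK\int_0^1(\tilde u+s\psi)^{p-1}ds$. Then
\begin{multline*}
\psi-\Gamma(\mathcal V\psi)-\sum\Gamma\big((c_i^g-c_i^{g-1})\cdot\zeta^i\big)\\
=\Gamma\Big(K\big[\tilde u^p-(u^{g-1})^p-\textstyle\sum_gU_j^p\big]+(K-1)\sum_gU_j^p\Big).
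\end{multline*}
The right side is $\lesssim\eta_gW_g$ by \eqref{exc1} and \eqref{KE}. The integral $\int\zeta^i\psi$ vanishes for generations before $g$, and is $\lesssim\eta_g$ for generation $g$ by \eqref{exc2}. Since $\Gamma(|\mathcal V-pW_g^{p-1}|W_g)=o(1)W_g$, Lemma \ref{lin} gives \eqref{tel}.

Now apply $D$ to this equation, assuming inductively that $|Du^{g-1}|\le CBW_{g-1}$. If $|Da_j|\le Ba_j$, then the derivative of $(\sum a_j)^p-\sum a_j^p$ is at most $pB$ times this quantity. So the derivative of the right side is $\lesssim B\eta_gW_g$. The terms in which $D$ falls on $\Gamma$, $\mathcal V$ or $\zeta^i$ are $\lesssim B\eta_gW_g$ by \eqref{tel}, apart from a term $o(1)\sup(|D\psi|/W_g)\,W_g$ which is absorbed. Lemma \ref{lin} gives the bound for the derivatives. It closes the induction, because the losses are summable in $g$.
\end{proof}

\subsection*{The reduced equations}
For a field $Y(y)=v+\Omega y+\lambda y$ with $\Omega$ skew, write $Yu=Y\cdot\nabla u+\frac q2\lambda u$. Put $f=Ku^p+\sum c_i\cdot\zeta^i$. Differentiating $u=\Gamma f$ gives
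\[
Yu(y)=\int\cK_Y(y,y')f(y')\,dy',\qquad\cK_Y=-\frac q2\,\frac{(Y(y)+Y(y'))\cdot(y-y')}{|y-y'|^{q+2}} .
\]
The kernel is antisymmetric, and $2^*u^pYu={\rm div}(u^{2^*}Y)$. So for a Lipschitz domain $\cO$ we have the Pohozaev identity
\begin{multline}\label{poh}
\int_\cO\sum c_j\cdot\zeta^j\,Yu=\iint_{\cO\times\cO^c}\cK_Y(y,y')f(y)f(y')\\
-\frac1{2^*}\int_{\partial\cO}Ku^{2^*}Y\cdot\nu+\frac1{2^*}\int_\cO u^{2^*}Y\cdot\nabla K .
\end{multline}
Let $P_i(Y)=\int c_i\cdot\zeta^i\,Yu$ and $\kappa'=\frac{K''(1)}{2^*}\int U^{2^*}$. Define the torque $\cT_i$, the tangential force $F_i\perp x_i^\circ$, and two scalars by
\begin{gather*}
\cT_i(\Omega)=\frac{P_i(\Omega y)}q,\qquad F_i\cdot v=\cT_i(x_i^\circ\wedge v),\\
H_i=\frac{2P_i(y-x_i)}{q\kappa\mu_i^2},\qquad R_i=\frac{P_i(\hat x_i)}{\kappa'\mu_i}.
\end{gather*}

The rings need separate treatment. For a ring $A$ let $\cZ_A=\{(\Omega x_i^\circ)_{i\in A}:\Omega\text{ skew}\}$. Give $\cZ=\bigoplus\cZ_A$ the inner product $k^{-1}\sum_iZ_i\cdot Z'_i$. Write each $Z\in\cZ$ as $(\Omega_Ax_i^\circ)$, with $\Omega_A$ of least norm. Let $\cZ_0\subset\cZ$ consist of the rotations of all the rings by a common $\Omega$, and let $\cZ_1$ be its orthogonal complement. We restrict $\Xi$ by the condition
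\begin{equation}\label{gauge}
(\hat x_i-x_i^\circ)_{i\in\text{rings}}\perp\cZ_0 .
\end{equation}
For $n\ge1$, the reduced map $\cE^n(\Xi)$ consists of all the $F_i,H_i,R_i$, with one change. On the rings we keep only the component of $(F_i)$ orthogonal to $\cZ$, and we add the linear form
\[
\Lambda(Z)=T_1^{-1}\sum_A\sum_{i\in A}\cT_i(\Omega_A),\qquad Z\in\cZ_1 .
\]
Under \eqref{gauge} there are as many equations as unknowns.

\begin{lemma}\label{zero}
If $\cE^n(\Xi)=0$, then $u^n$ solves \eqref{int}.
\end{lemma}

\begin{proof}
Write $c_i=(c_{i0},c_i')$ and $Y=v+\Omega(y-x_i)+\lambda(y-x_i)$. Since $\int U_i^p|u-U_i|=o(1)$, integration by parts gives
\[
P_i(Y)=c_i'\cdot v/\mu_i+c_{i0}\lambda+o(1)|c_i|(|v|/\mu_i+|\Omega|+|\lambda|).
\]
Hence $H_i=R_i=0$ implies $|c_i|\le C\mu_i|F_i|$ and $\cT_i(\Omega)=F_i\cdot\Omega x_i^\circ+o(1)|F_i||\Omega|$. So $c_i=0$ off the rings, and on the rings $F=(F_i)\in\cZ$. By \eqref{poh} with $\cO=\R^N$ and the symmetry of $K$, we have $\sum_i\cT_i(\Omega)=0$ for every $\Omega$. Together with $\Lambda=0$, this gives $\langle F,Z\rangle=o(1)|F||Z|$ for all $Z\in\cZ$. Thus $F=0$, and all $c_i$ vanish.
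\end{proof}

We compare $\cE^n$ with the map $\cE^\md$ formed in the same way from
\[
\cT_i^\md(\Omega)=\sum_j\frac{w_{ij}}{d_{ij}^2}\,\Omega\hat x_i\cdot\hat x_j,\qquad H_i^\md=\sum_j\frac{w_{ij}}{\kappa\mu_i^2}-1,\qquad R_i^\md=\frac{z_i}{\mu_i}.
\]
Here $j\ne i$ runs over the arc of $i$, anchors included. The form $\Lambda^\md$ is defined differently. In it, $i$ runs over the anchors on the rings, and $j$ runs over the bubbles and the other anchor of the arc attached at $i$.

Forces are measured through their partial sums. For $e\in\cA_g$ put
\[
|\cE|_e=T_g^{-1}\max_I\Big|\sum_{i\in I}F_i\Big|+\max_i|H_i|+\max_i|R_i|,
\]
where $I$ runs over the blocks of consecutive bubbles of $e$. Let $|\cE|_g$ be the maximum over $\cA_g$, with $|\Lambda|$ added when $g=0$, and let $|\cE|=\max_g|\cE|_g$. By Abel summation, bounds on partial sums survive multiplication by a bounded Lipschitz function of $x_i^\circ$. In particular the partial sums of $F_i$ are controlled by those of $\cT_i$, and the projection used on the rings is bounded.

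\begin{proposition}\label{exp}
Let $\Xi$ be admissible of depth $n\ge1$, and let $k$ be large.

{\rm(a)} $|\cE^n-\cE^\md|_g\le r_n^2$ for $g=n$, and also for $g=0$ if $n=1$.

{\rm(b)} $|\cE^n-\cE^{n-1}|_g\le r_n^2$ if $n\ge2$ and $g<n$.

{\rm(c)} $|\partial_\tau(\cE^n-\cE^\md)|_g\le\sum_{h=\max(g,1)}^nr_h\|\dot\Xi\|_h$ for all $g\le n$.
\end{proposition}

The proof is in Appendix \ref{aA}.

\section{Proof of Theorem \ref{main}}\label{s4}

\begin{lemma}\label{model}
Let $\Xi$ be admissible.

{\rm(a)} Let $e\in\cA_g$, $g\ge1$, and let $\mathfrak a_e$ be the sum of $|\partial_\tau\hat x|+|\dot\mu/\mu|$ over its two anchors. Then $\|\dot\Xi\|_e\le C\rho_g^{-1}\mathfrak a_e+C|\partial_\tau\cE^\md|_e$.

{\rm(b)} If $\dot\Xi$ preserves \eqref{gauge}, then $\|\dot\Xi\|_1\le C(|\partial_\tau\cE^\md|_0+|\partial_\tau\cE^\md|_1)$.
\end{lemma}

\begin{proof}
Each pair term in $\cE^\md$ is a smooth function of $\hat x_i$, $\hat x_j-\hat x_i$, $\log\mu_i$ and $\log\mu_j$. By \eqref{adm}, moving to the reference values and projecting $\partial_\tau\hat x_i$ on $T_{x_i^\circ}\Sp$ changes its derivative by $O(r_g\|\dot\Xi\|_e)$ times its size. The torques are antisymmetric in $(i,j)$, so only pairs that cross an end of $I$ contribute to the sum over a block $I$. By \eqref{flat}, the total change in $|\partial_\tau\cE^\md|_e$ is $O(r_g\|\dot\Xi\|_e)$. We may therefore work at the reference values, and we absorb all errors $o(1)\|\dot\Xi\|_e$ at the end. Let $\Delta$ be the size of $\partial_\tau\cE^\md$ plus such errors. The component $R^\md$ controls $\partial_\tau(z_i/\mu_i)$ directly.

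Split $\partial_\tau\hat x_i$ into a variation of the angle $\theta_i$ along the circle and a vector $v_i$ normal to its plane. With $\varphi_{ij}=w_{ij}d_{ij}^{-2}$, the linearization splits into those of $H_i^\md$ and
\[
F_i^\parallel=\sum_j\varphi_{ij}\sin(\theta_j-\theta_i),\qquad F_i^\perp=\sum_j\varphi_{ij}\big(v_j-\cos(\theta_j-\theta_i)v_i\big).
\]
Only the last one involves $v$.

\emph{Step 1: arcs.} We have $F_i^\parallel=J_i-J_{i-1}$, where $J_i=\sum_{j\le i<j'}\varphi_{jj'}\sin(\theta_{j'}-\theta_j)$. By \eqref{long}, $J_i$ and $\sum_jw_{ij}$ agree with the left sides of \eqref{flat} up to relative errors $\lesssim\ell^2$, and so do their derivatives. Setting $\delta T=\partial_\tau J_0$, we are in the situation of Lemma \ref{chain}(c). Since $|\delta L|\le C\mathfrak a_e$ and $L\ge\rho_g$, that lemma bounds $\delta\log T$, and then the variations of all $\log d_i$ and $\log\mu_i$, as claimed.

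For the normal part let $b_i=\cos(\theta_i-\theta_0-L/2)\ge c$, let $b_i'$ be its derivative in $\theta_i$, and put $v_i=b_i\tilde v_i$. Then
\[
b_iF_i^\perp=\sum_j\varphi_{ij}b_ib_j(\tilde v_j-\tilde v_i)+b_i'v_iF_i^\parallel .
\]
The partial sums of the last term are $o(1)T\|\dot\Xi\|_e$. Put $\sigma_i=b_i^2(\tilde v_{i+1}-\tilde v_i)/d_i$. By \eqref{flat} and \eqref{long},
\[
\Big|\sum_{j\le i<j'}\varphi_{jj'}b_jb_{j'}(\tilde v_{j'}-\tilde v_j)-T_e\sigma_i\Big|\le3\ep T_e\max|\sigma| .
\]
The sum on the left is independent of $i$ up to $O(T\Delta)$. So $|\sigma_i-\sigma_j|\le6\ep\max|\sigma|+C\Delta$ for all $i,j$. Finally $\sum d_ib_i^{-2}\sigma_i=\tilde v_{M+1}-\tilde v_0$, so a weighted average of the $\sigma_i$ is $O(\mathfrak a_e/L)$. This bounds $\max|\sigma|$ and proves (a).

\emph{Step 2: rings.} By rotation invariance, the linearization of $(F_i^\md)$ on a ring $A$ takes values in $\cZ_A^\perp$. So the projection does not affect it. The argument of Step 1 applies to the periodic variation of $(\theta_i,\mu_i)$, with $\sum\delta d_i=0$. It shows that all $\delta\log d_i$ and $\delta\log\mu_i$ are $O(\Delta)$.

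The operator $F^\perp$ is a convolution. With $\omega_1=2\pi/k$ and $\varphi_h=\varphi_{0h}$, its symbol is $\sum_{0<|h|\le k/2}\varphi_h(\cos h\omega-\cos h\omega_1)$, where an antipodal term is counted once. The quotient $(\cos h\omega-\cos h\omega_1)/(\cos\omega-\cos\omega_1)$ is a trigonometric polynomial in $\omega$ whose coefficients have absolute sum at most $2h^2$. By \eqref{long} the symbol is $2\varphi_1(\cos\omega-\cos\omega_1)$ times that of a convolution within distance $C\ep\le1/2$ of the identity in $\ell^1$. Hence $v_{i+1}+v_{i-1}-2v_i\cos\omega_1$ has partial sums $O(\ell_0\Delta)$. By variation of constants and Abel summation, $v_i$ is a combination of $\cos\theta_i$ and $\sin\theta_i$, up to a remainder which is $O(\Delta)$ together with its difference quotients.

Thus the variation of the rings is an element $Z=(\Omega_Ax_i^\circ)$ of $\cZ$, plus a remainder of norm $O(\Delta)$.

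\emph{Step 3: the rigid motions.} By (a), $\|\dot\Xi\|_1\le C(|Z|+\Delta)$. Let $e\in\cA_1$ join $a\in A$ to $b\in B$. Keeping $M$ fixed, Lemma \ref{chain} gives a chain for all nearby ends and end sizes. The variation of this family solves the linearized equations up to $o(1)\mathfrak a_e$. By (a), the actual variation of $e$ differs from it by $O(\Delta)$. Along the family, the torque on the anchor $a$ is $(T_e/\sin L_e)\,\Omega a\cdot b$ up to a relative error $o(1)$ in $C^1$. Also $\delta\log T_e=\alpha\,\delta\log L_e+o(1)\mathfrak a_e$.

Put $\xi_e(Z)=(\Omega_A-\Omega_B)a_e\cdot b_e$, which is the variation of $\cos L_e$. Then $\Lambda^\md(Z')$ is, to this accuracy, $\sum_e\frac{T_e}{T_1\sin L_e}\xi_e(Z')$. When we differentiate, the terms in which the derivative falls on $\xi_e(Z')$ are linear in the sums in \eqref{bal}, up to $o(1)|Z||Z'|$, and so they drop out. We obtain, for $Z'\in\cZ_1$,
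\[
-\partial_\tau\Lambda^\md(Z')=\sum_{e\in\cA_1}\frac{\beta_e}{\sin^2L_e}\Big(\frac{\alpha\sin L_e}{L_e}-\cos L_e\Big)\xi_e(Z)\xi_e(Z')+O(\Delta|Z'|).
\]
The coefficients are positive, since $\alpha>1$ and $0<L_e<\pi$.

Consider this form for the fixed web of Lemma \ref{web}(a). If all $\xi_e(Z)$ vanish, then by \eqref{bal} the variation $Z$ preserves all inner products between points of the rings. As the rings span $\R^N$, this means $Z\in\cZ_0$. So the form is positive definite on $\cZ_1$, uniformly for $k$ large, and the component of $Z$ in $\cZ_1$ is $O(\Delta)$. The component in $\cZ_0$ is $O(\Delta)$ by \eqref{gauge}. This proves (b).
\end{proof}

\begin{proposition}\label{inv}
For $k$ large, $\Xi$ admissible of depth $n\ge1$, and $\dot\Xi$ preserving \eqref{gauge}, we have $\|\dot\Xi\|_n\le\mathsf C_n|\partial_\tau\cE^n|$.
\end{proposition}

\begin{proof}
Let $\Delta=|\partial_\tau\cE^n|$ and $\Sigma=\sum_{h=1}^nr_h\|\dot\Xi\|_h$. Lemma \ref{model} and Proposition \ref{exp}(c) give
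\[
\|\dot\Xi\|_1\le C(\Delta+\Sigma),\qquad\|\dot\Xi\|_g\le C\rho_g^{-1}\|\dot\Xi\|_{g-1}+C(\Delta+\Sigma)\quad(g\ge2).
\]
For $g\ge2$ the arcs constructed in Lemma \ref{web} have length at least $\delta_g$, so the proof of Lemma \ref{model}(a) allows $\delta_g^{-1}$ in place of $\rho_g^{-1}$. As $\prod_{h\le g}C\delta_h^{-1}$ is moderate, we get $\|\dot\Xi\|_g\le\mathsf C_g(\Delta+\Sigma)$. Since $\sum r_h\mathsf C_h=o(1)$, it follows that $\Sigma\le\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $k$ large. We construct by induction a web of depth $n$ and an admissible $\Xi^n$ that satisfies \eqref{gauge} and $\cE^n(\Xi^n)=0$. Let $\Xi^0$ be the reference configuration on the rings.

Given $\Xi^{n-1}$, take $\cA_n$ from Lemma \ref{web}. For each end of a new arc, choose as anchor the nearest bubble of the parent in $\Xi^{n-1}$, and move the end to the direction of that bubble. The end moves by at most $3r_{n-1}$, and by $O(\ell_0)$ if $n=1$. Attach the reference chains to the new arcs. Together with $\Xi^{n-1}$ they form an admissible configuration $\Xi(0)$ of depth $n$.

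On the new chains $|\cE^\md|_n\lesssim\ell_n^2$. If $n=1$, the rings also contribute $\lesssim\ell_0^2$, and $|\Lambda^\md|=O(\ell_1^{1/2}+\ell_0)$ by \eqref{bal}. If $n\ge2$, we have $\cE^{n-1}(\Xi^{n-1})=0$. So Proposition \ref{exp}(a) and (b) give $|\cE^n(\Xi(0))|\le2r_n^2$.

By Proposition \ref{inv}, $\cE^n$ is a local diffeomorphism on the manifold \eqref{gauge}. We can thus solve
\[
\cE^n(\Xi(\tau))=(1-\tau)\cE^n(\Xi(0)),\qquad\text{with }\|\dot\Xi\|_n\le\mathsf C_nr_n^2,
\]
as long as $\Xi(\tau)$ stays admissible. For $e\in\cA_g$, the quantities in \eqref{adm} vanish when $e$ is created. Their total change in all steps is at most $\sum_{n\ge g}\mathsf C_nr_n^2\le r_g/2$. So the path exists up to $\tau=1$, and we set $\Xi^n=\Xi(1)$. By Lemma \ref{zero}, $u^n$ solves \eqref{int}, and $W_n/2\le u^n\le2W_n$.

(i) By (W3), each $x\in S$ is within $2\delta_n$ of a bubble of generation $n$. At its centre $u^n\ge\frac12\mu_i^{-q/2}\to\infty$. Now take a compact set disjoint from $S$. By (W1), all generations beyond some $g_0$ stay at a positive distance from it, and they contribute at most $C\sum t_i\le C$ there. The other generations contain finitely many bubbles, whose sizes are bounded below by \eqref{adm}.

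(ii) Let $m_g$ be the number of bubbles of generation $g$. As $n\to\infty$, an arc $e\in\cA_n$ carries asymptotically $L_e/(l_\infty\ell_n)$ bubbles. Hence $m_n\to\infty$ and $(m_0+\dots+m_{n-1})/m_n\to0$. Also, the normalized counting measure of generation $n$ tends to $\mathfrak m$, by Lemma \ref{web}.

We have $\int E_jU_i=\int U_i^p\,\Gamma E_j\le C\int U_i^pU_j$. So Lemma \ref{exc} gives $\int W_g^{2^*}\le C(m_0+\dots+m_g)$. With $u'=0$ it also gives $\int(V_n^{2^*}-\sum_nU_j^{2^*})\lesssim\eta_nm_n$. By \eqref{tel},
\[
\|u^n-V_n\|_{L^{2^*}}\big/\|V_n\|_{L^{2^*}}\to0 .
\]
All the $U_j^{2^*}$ have the same integral, so (ii) follows.

(iii) By (i) and elliptic estimates, a subsequence converges in $C^2_{\rm loc}(\R^N\setminus S)$, and hence almost everywhere. For each $g$ we have $V_g\le C_g(1+|y|)^{-q}$ uniformly in $n$. Moreover $\|V_g\|_{L^p}^p\le C\sum_gt_j$, so $\sum_{g>g_0}\|V_g\|_{L^p}\to0$ as $g_0\to\infty$, uniformly in $n$. The convergence therefore holds in $L^p$, and the limit is a distributional solution. The parameters of each bubble converge as $n\to\infty$, and the limit is at least half of each limiting bubble. So it is positive, and unbounded near every point of $S$.
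\end{proof}

\appendix

\section{Expansions for the reduced equations}\label{aA}

We prove Proposition \ref{exp}. Fix $e\in\cA_g$. In Steps 1--3 we assume that $n$ is near $g$, and $O(X)$ denotes a quantity $\lesssim X$. Recall that $t^2\ell^{-q-1}=T$, $\ell^2\le T$ and $t\le\ell^{q/2}$.

\smallskip
\emph{Step 1: the solution near $e$.} Let $\tilde W=\sum_{\cN_e}U_j$. Sum \eqref{tel} over the generations from $g-1$ to $n$, and use Lemma \ref{geo}(iii). Within distance $\rho/4$ of $e$ we get
\[
u=(1+O(\eta))\tilde W+O(1),\qquad|f|\lesssim\tilde W^p+1,
\]
and $|c_j|\lesssim\eta$ for $j\in\cN_e$. Also $\int|f|\le C$ and $\int\tilde W^p\lesssim t/\ell$.

Let $\cN$ be the set of $j\in\cN_e$ within $\rho/8$ of $e$. For $j\in\cN$, let $\cO_j$ be the convex set of points of $B(x_j,\ell^{3/4})$ for which $x_j$ is the nearest centre in $\cN_e$. Let $B_j=B(x_j,\sqrt{\mu\ell})$. In $\cO_j$, with $r=|y-x_j|$, Lemma \ref{geo}(i) gives
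\begin{equation}\label{cell}
u\lesssim t(\mu+r)^{-q}(1+r/\ell).
\end{equation}
The terms $O(1)$ are negligible here, because $t\ell^{-3q/4}\ge\ell^{-1}$. On $B_j$ we have $u=(1+O(\eta))U_j$ and $f=(1+O(\eta))U_j^p$. For $r\ge\ell$, \eqref{cell} gives $|f|\lesssim\eta^4t\ell^{-N}(\ell/r)^{N+1-4/q}$. Since $r\le\ell^{3/4}$, it follows that
\begin{equation}\label{tail}
\begin{gathered}
\int_{B_j}f=t_j(1+O(\eta)),\qquad\int_{\cO_j\setminus B_j}|f|\Big(1+\frac r\ell\Big)\lesssim\eta^2t,\\
|f|\lesssim\eta^2t\,r^{-N}\quad\text{in }\cO_j\setminus B_j .
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2: the Pohozaev identity on a cell.} Let $i$ be a bubble of $e$. Apply \eqref{poh} on $\cO_i$, where $Y$ is $\Omega y$ with $|\Omega|\le1$, or $\hat x_i$, or $(y-x_i)/\ell$. In each case
\[
|\cK_Y(y,y')|\lesssim\Big(1+\frac{|y-x_i|+|y-y'|}\ell\Big)|y-y'|^{-q-1}\qquad(y\in\cO_i).
\]

Let $j\in\cN\setminus\{i\}$ and $d=|x_i-x_j|$. By \eqref{tail}, the integral over $B_i\times B_j$ is $t_it_j\cK_Y(x_i,x_j)+O(\eta T(\ell/d)^q)$. The other pairs in $\cO_i\times\cO_j$ with $|y-y'|\ge d/4$ contribute $O(\eta^2T(\ell/d)^q)$. If $|y-y'|<d/4$, both points are at distance at least $d/4$ from their own centres, by the definition of the cells. Then $|f(y')|\lesssim\eta^2td^{-N}$, and these pairs contribute $O(\eta^4T(\ell/d)^q)$.

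On $\partial\cO_i\cap\partial\cO_j$ we have $r\ge d/2$. By convexity, the area of $\partial\cO_i$ in a ball of radius $r$ is at most $Cr^{N-1}$. So by \eqref{cell} the boundary term on this face is
\[
\lesssim(\mu/\ell)^N\ell^{-1}(\ell/d)^{(q-1)2^*-N}\lesssim\eta T(\ell/d)^{q-1}.
\]
When $Y=\Omega y$, the double integral and the boundary term both change sign if $i$ and $j$ are exchanged.

The remaining terms, apart from the one with $\nabla K$, are $O(\ell^{10})$ for $N$ large:
\begin{itemize}
\item The spherical part of $\partial\cO_i$ contributes $O(T\ell^{(q-1)/4})$.
\item Points $y'$ outside all the cells and within $\rho/16$ of $x_i$ have $|f(y')|\lesssim t\ell^{-3N/4}+1$. They contribute $O(t\ell^{-1}(t\ell^{-3N/4}+1))$. Points farther away contribute $O(t/\ell)$.
\item The sources $c_j\cdot\zeta^j$ with $j\ne i$ vanish on $\cO_i$ if $j\in\cN_e$, and the others have sum $O(1)$ there. The integral formula for $Yu$ gives $\int_{\cO_i}|Yu|\lesssim t\ell^{-2}+\ell^{3N/4-1}$.
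\item The terms $t_it_j\cK_Y(x_i,x_j)$ with $j\in\cN_e\setminus\cN$ have sum $O(t^2\ell^{-2})$.
\end{itemize}

The term with $\nabla K$ vanishes for $Y=\Omega y$. For the other two fields we use
\[
\nabla K(y)=K''(1)\big(z_i+\hat x_i\cdot(y-x_i)\big)\hat x_i+O\big((\mu+|y-x_i|)^2\big),
\]
together with \eqref{cell} and $u=(1+O(\eta))U_i$ on $B_i$. The term equals $\kappa'z_i+O(\eta\mu)$ for $Y=\hat x_i$, and $-\frac q2\kappa\mu_i^2+O(\eta\mu^2)$ for $Y=y-x_i$.

Finally, $\cK_Y(x_i,x_j)$ equals $q\,\Omega x_i\cdot x_j\,d^{-q-2}$ for $Y=\Omega y$, and $\frac q2d^{-q}$ for $Y=y-x_i$. Replacing $x$ by $\hat x$ makes relative errors $O(\mu/\ell)$. Since $T\lesssim\eta\mu$, we have proved
\begin{equation}\label{full}
\begin{gathered}
\cT_i(\Omega)=\sum_{j\in\cN_e\setminus\{i\}}\Big(\frac{w_{ij}}{d_{ij}^2}\Omega\hat x_i\cdot\hat x_j+\epsilon_{ij}\Big)+O(\ell^{10}),\\
H_i=\sum_{j\in\cN_e\setminus\{i\}}\frac{w_{ij}}{\kappa\mu_i^2}-1+O(\eta),\qquad R_i=\frac{z_i}{\mu_i}+O(\eta).
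\end{gathered}
\end{equation}
Here $|\epsilon_{ij}|\lesssim\eta T(\ell/d_{ij})^{q-1}$, and $\epsilon_{ij}=-\epsilon_{ji}$ for bubbles $i,j$ of $e$. In the sum over a block $I$, the $\epsilon_{ij}$ with $i,j\in I$ cancel. By Lemma \ref{geo}(i) and (ii), the others have sum $O(\eta T)$. So the error terms in \eqref{full} are $O(\eta)$ in the norm $|\cdot|_e$. They are also $O(\eta)$ in $\Lambda$, since $T_0\lesssim T_1$.

These bounds may be differentiated. Take $X,B$ from Lemma \ref{geo}(iv), and apply \eqref{poh} at time $\tau$ on the cells $\Phi_\tau(\cO_j)$. After pulling back, the domains are fixed. The quantities $U_j$, $\mu_j+|y-x_j|$ and $|y-y'|$, and the volume and area elements, have logarithmic derivatives $O(B)$. Hence the derivatives of the Taylor remainders of $\cK_Y$ and $\nabla K$ are bounded by $B$ times the bounds used above. The same holds for the remainders in Step 1, by Proposition \ref{red}. The cancellations by antisymmetry hold for every $\tau$. So the error terms have derivative $O(\eta\|\dot\Xi\|_n)$ in the same norms.

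\smallskip
\emph{Step 3: parents and children.} It remains to bound the explicit terms of \eqref{full} that are not in $\cE^\md$. Consider a parent of generation $h-1$ and a child of generation $h$. Let $0$ be their common anchor and $1$ the first bubble of the child, and put $\vartheta=\ell_{h-1}/\ell_h=\ell_h^{-\gamma/(1+\gamma)}$. Lemma \ref{chain} and \eqref{flat} give
\[
d_{01}\le C\vartheta^{-1/4}\ell_{h-1},\qquad t_0t_1d_{01}^{-q-1}\le CT_h,\qquad t_0t_1d_{01}^{-q}\le C\mu_1^2 .
\]
Pairs at distance at least $c\rho_h^2$ contribute $O(\ell_h^{10})$. For the other pairs, with $j$ in the parent and $j'$ in the child, we have $t_j\le Ct_0$ and $\mu_{j'}\le C\mu_1$. The spacings are at least $c\ell_{h-1}$ and $c\ell_h$ respectively. By Lemma \ref{geo}(ii),
\begin{gather*}
\sum_{j\ne0}\sum_{j'}\frac{w_{jj'}}{d_{jj'}}\le\mathsf C_h\frac{\vartheta\,t_0t_1}{\ell_{h-1}^{q+1}}\le\mathsf C_h\vartheta^{-2}T_h,\\
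\sum_{j\ne0}w_{jj'}\le\mathsf C_h\frac{t_0t_{j'}}{\ell_{h-1}^q}\le\mathsf C_h\vartheta^{-2}\mu_{j'}^2,\qquad\sum_{j'}w_{jj'}\le\mathsf C_hT_h\ell_{h-1}.
\end{gather*}
The last bound also holds for $j=0$, and $\sum_{j'}w_{0j'}/d_{0j'}\le CT_h$. Now $T_h/T_{h-1}\le\vartheta^{-1}$, and the number of children is moderate. So these terms contribute at most $\mathsf C_h\vartheta^{-1}\le r_h^2/4$ to the equations of the parent and of the child. The same bound holds for their contribution to $\Lambda-\Lambda^\md$, because the torques inside a ring cancel. They depend only on generations up to $h$, and by Lemma \ref{geo}(iv) their derivatives are at most $\frac14r_h^2\|\dot\Xi\|_h$.

\smallskip
\emph{Step 4: conclusion.} If $n$ is near $g$, then $\eta_g\le\ell_n^{1/(100q^2)}$. For $\gamma$ small, the errors of Step 2 are therefore at most $r_n^2/8$. With Step 3 this proves (a). It also proves (b) and (c) when $n$ is near $g$; in (b), the explicit terms that are present at both depths cancel.

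Suppose that $n$ is not near $g$, so that $\ell_g^{-10}\le\ell_n^{-1/(10q)}$. In $P_i(Y)$ move the derivative onto $\zeta^i$, and use \eqref{tel} and \eqref{exc2} for generation $n$. The normalizations and the summation over $e$ lose less than $\ell_g^{-10}$, so
\[
|\cE^n-\cE^{n-1}|_g\le\ell_g^{-10}\ell_n^{1/(2q)}\le r_n^2 .
\]
In the same way, the derivative of this difference is at most $r_n^2\|\dot\Xi\|_n$. This proves (b). Summing over the depths that are not near $g$ completes the proof of (c). \qed

\section{Some basic estimates and lemmas}\label{aB}

\begin{proof}[Proof of Lemma \ref{chain}]
All constants in this proof are absolute. Put $s_i=\mu_i/\mu$, $l_i=d_i/\ell$ and $l_{ij}=l_i+\dots+l_{j-1}$. Then $\varpi_{ij}:=w_{ij}/(T\ell)=(s_is_j/l_{ij}^2)^{q/2}$. Separate the pairs that are not neighbours:
\[
A_i=\sum_{j\le i<j',\ j'-j\ge2}\frac{\varpi_{jj'}}{l_{jj'}},\qquad B_i=\sum_{|j-i|\ge2}\varpi_{ij}.
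\]
Let $l_*=2^{q/(q+2)}$, $s_*=\sqrt{2l_*}$ and $b=\frac q{2(q+1)}$. Write $s_i=s_*e^{\tau_i}$ and $l_i=l_*e^{\lambda_i}$. Then \eqref{flat} reads
\begin{equation}\label{fix}
\begin{aligned}
\lambda_i&=b(\tau_i+\tau_{i+1})-\frac{\log(1-A_i)}{q+1},\\
\tau_i&=\frac12\log\frac{(1-A_{i-1})e^{\lambda_{i-1}}+(1-A_i)e^{\lambda_i}+B_i/l_*}2,
\end{aligned}
\end{equation}
with $\tau_0,\tau_{M+1}\in[0,\log\Theta]$ given.

Regard $A_i,B_i\in[0,\ep]$ as parameters, and substitute the first line into the second. The resulting map in $\tau$ has a non-negative tridiagonal Jacobian, with row sums at most $1/2$ and column sums at most $3/4$. So there is a unique solution. It lies within $C\ep$ of the solution $(\bar\tau,\bar\lambda)$ for $A=B=0$, and $\bar\tau\ge0$ by monotonicity.

We estimate this last solution, dropping the bars. With $\tau_i^+=\max(\tau_{i-1},\tau_{i+1})$, \eqref{fix} gives
\[
\tau_i^+/5-1/2\le\tau_i\le\tau_i^+/3\qquad(1\le i\le M).
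\]
If $\tau_{i+1}>\tau_i/3$, the upper bound forces $\tau_{j+1}\ge3\tau_j$ for all $j>i$. Hence
\begin{equation}\label{dec}
\tau_{i+1}\le\tau_i/3+3^{i-M}\log\Theta,
\end{equation}
and symmetrically from the other end. This gives the pointwise bounds in (b).

Next let $h=j'-j\ge2$ and $\chi=s_js_{j'}/l_{jj'}^2$. We claim that
\begin{equation}\label{chi}
\chi\le\min\{9/10,\ 2h^{-1/9}\}.
\end{equation}
If $h\ge M/2$, this follows from $\chi\le9\Theta^2/h^2$. Otherwise we may assume by symmetry that $j'\le3M/4+1$. By \eqref{dec}, $\tau_{j'}\le\tau_{j+1}/3$ up to an error that is negligible for $\Theta$ large. Also $\tau_j\le5\tau_{j+1}+5/2$, so that $\lambda_j\le3\tau_{j+1}+5/4$. For $q$ large it follows that
\[
\tau_j+\tau_{j'}-2\lambda_j=\frac{\tau_j}{q+1}+\tau_{j'}-2b\tau_{j+1}\le\frac3q-\frac{\tau_{j+1}}3\le\frac3q+\frac5{36}-\frac{\lambda_j}9 .
\]
With $x=e^{\lambda_j}\ge1$ we have $l_{jj'}\ge l_*(x+h-1)$. Therefore
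\[
\chi\le\frac65\,e^{5/q}\,x^{-1/9}\Big(\frac x{x+h-1}\Big)^2 .
\]
The maximum of $x^{-1/9}(x/(x+1))^2$ is attained at $x=17$ and is less than $2/3$. Also $x^{-1/9}(x/(x+h-1))^2\le h^{-1/9}$. This proves \eqref{chi}.

By \eqref{chi}, $\sum_{h\ge2}h^4\sup_{|i-j|=h}\varpi_{ij}$ is exponentially small in $q$. Changing $(\tau,\lambda)$ by $C\ep$ changes each $\varpi_{ij}$ by a factor at most $e^{Cq\ep}\le2$. So \eqref{long} holds in this neighbourhood, and the new values of $A_i,B_i$ lie in $[0,\ep]$. The logarithm of $\varpi_{jj'}$ depends only on the variables with indices between $j$ and $j'$, and has derivatives at most $q$. Hence the Jacobian of $(A,B)$ in $(\tau,\lambda)$ has norm at most $Cq\ep$, both on $\ell^\infty$ and on $\ell^1$.

The contraction principle now solves \eqref{flat}, with smooth dependence on the data. The linearization of \eqref{fix} has a uniformly bounded inverse on $\ell^\infty$ and on $\ell^1$. The same argument for doubly infinite sequences gives (a), the solution being constant by uniqueness.

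On $\Theta\le i\le M-\Theta$, the solutions in (a) and (b) are both within $C\ep$ of zero. Their difference solves an averaged linearized system, with boundary terms bounded in $\ell^1$ by \eqref{long}. So the difference is bounded in $\ell^1$. The other bonds have total length $O(\Theta^2\ell)$. This gives the formula for $L$.

For (c), note that $\delta\log d_i=\delta\lambda_i+\alpha^{-1}\delta\log T$, and that $\delta\tau_0,\delta\tau_{M+1}=O(\Delta')$. The response to the errors in the equations is $O(\Delta)$ in $\ell^\infty$. The response to $\delta\tau_0$ and $\delta\tau_{M+1}$ is $O(\Delta')$ in $\ell^1$, so it changes $L$ by $O(\Theta\ell\Delta')$. The doubly infinite case has no boundary terms.
\end{proof}

For $2$-planes $A,B$, let $|A\wedge B|$ be the norm of the product of their unit bivectors. It is the product of the sines of their principal angles. So it bounds from below both the distance between the planes and the distance between their unit circles.

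\begin{lemma}\label{skew}
Let $A,B,P$ be $2$-planes with $|A\wedge B|\ge\delta$, and suppose that $P$ is at distance at least $\rho$ from $A$ and from $B$. Let $I\subset A$ and $I'\subset B$ be arcs of the unit circles, with lengths in $[\delta,1]$. For $0<\epsilon<1$, the set of $(a,b)\in I\times I'$ with $|a\wedge b\wedge P|\le c\epsilon^2\delta^3\rho$ has relative measure at most $\epsilon$.
\end{lemma}

\begin{proof}
Let a bar denote the projection on $P^\perp$. Let $\nu$ be the maximum of $|a\wedge b\wedge P|=|\bar a\wedge\bar b|$ over unit vectors $a\in A$, $b\in B$. Choose unit vectors $a_1,b_1$ maximizing $|\bar a|$ and $|\bar b|$; both maxima are at least $\rho$. The space $(A+B)\cap P^\perp$ has dimension at least two, so it contains a unit vector $v\perp\bar a_1$. Write $v=a+b$ with $|a|,|b|\le C/\delta$.

Then $|\bar a_1\wedge\bar b|\le C\nu/\delta$. The triangle inequality for sines gives
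\[
|\bar a_1\wedge\bar a||\bar b_1|\le|\bar a_1||\bar a\wedge\bar b_1|+|\bar a||\bar a_1\wedge\bar b_1|\le C\nu|\bar a_1|/\delta .
\]
So $|\bar a_1|=|\bar a_1\wedge v|\le C\nu|\bar a_1|/(\delta\rho)$, that is, $\nu\ge c\delta\rho$.

By bilinearity, some component of $a\wedge b\wedge P$ has supremum at least $c\delta^3\rho$ on $I\times I'$. Parametrize the arcs by their chords. Up to a factor comparable to $1$, this component is then a polynomial of degree one in each of two variables. Such a polynomial is at most $c\epsilon^2$ times its supremum only on a set of relative measure at most $\epsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{web}]
(a) Choose finitely many rings in general position, so that any two of their planes meet only at $0$. Choose them to span $\R^N$ and to be sufficiently dense in $\Sp$. For any two rings $A,B$, choose a sufficiently dense finite set of pairs $(a_e,b_e)\in A\times B$, and join $a_e$ to $b_e$ by the shorter arc. Then (W3) holds with room to spare. Moreover $0$ is an interior point of the convex hull of the $a_e\otimes b_e$ in $A\otimes B$, because this is true for the symmetric spanning set of all $a\otimes b$. These conditions are open, so by Lemma \ref{skew} we can perturb the pairs one at a time to obtain (W2), with $\rho_0=\rho_1>0$ small. The interior point property gives \eqref{bal} with positive weights.

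(b) Let $\delta=\delta_g$. A \emph{target} is a point $x\in\Sp$ within $6\cdot10^5\delta$ of $S$, with a unit tangent vector $\omega$. Choose tangent vectors $\omega',\omega''$ so that $\omega,\omega',\omega''$ are orthonormal.

Go from $x$ a distance $10^3\delta$ in the direction $-\omega$. By (W3), an arc $A\in\cA_g$ passes within $\delta$ of this point, in a direction close to $\omega'$. Take a subarc $I$ of length $\delta/100$ there. Follow the great circle from the midpoint of $I$ through $x$, and continue for a distance $10^5\delta$ beyond $x$. By (W3), an arc $B\in\cA_g$ passes within $\delta$ of the end point, in a direction close to $\omega''$. Take a subarc $I'$ of length $\delta/100$ there.

Then $|A\wedge B|\ge c\delta$. Since $x$ is a hundred times closer to $I$ than to $I'$, every arc from $I$ to $I'$ passes within $\delta/50$ of $x$, with direction within $1/400$ of $\omega$. Its length is about $10^5\delta$.

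Take one new arc for each target in a net that is $\delta/20$-dense in $x$ and $1/400$-dense in $\omega$. This gives (W3) for $g+1$ with room to spare, using $O(\delta^{1-N})$ arcs. Next divide $S$ into $O(\delta^{1-N})$ Borel sets $S_j$ of diameter at most $\delta$. For each $j$, add arcs with target in $S_j$ until their total length first exceeds $\mathfrak m(S_j)\delta^{-N}$. There are $O(\delta^{-N-1})$ arcs in all. The net and the overshoots have total length $O(\delta^{2-N})$. So the normalized length measures converge to $\mathfrak m$.

It remains to choose the ends $(a,b)\in I\times I'$, which we do for one arc at a time. Apply Lemma \ref{skew} with $\epsilon=c\delta^{N+1}$ to every plane $P$ chosen so far, other than $A$ and $B$. If $P$ belongs to a generation at most $g$, it is at distance at least $\rho_g$ from $A$ and $B$. We then require
\[
|a\wedge b\wedge P|\ge\rho':=c\delta^{2N+5}\rho_g .
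\]
Each new plane is thus at distance at least $\rho'$ from all planes of generations at most $g$; for its own parents this follows from $|A\wedge B|\ge c\delta$. So if $P$ is a new plane, we may require $|a\wedge b\wedge P|\ge c\delta^{2N+5}\rho'$. The excluded sets have total relative measure less than one, so a choice exists.

This gives (W2) with $2\rho_{g+1}$ in place of $\rho_{g+1}$, where $\rho_{g+1}=c\delta_g^{4N+10}\rho_g$. Hence $1/\rho_g$ is moderate. Moving the ends by $3r_g$ moves each new plane by at most $\mathsf C_gr_g$. This is much smaller than $\rho_{g+1}$ for $k$ large, so all the properties persist.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMPW} W. Ao, M. Musso, F. Pacard and J. Wei, Solutions without any symmetry for semilinear elliptic problems, J. Funct. Anal. 270 (2016), 884--956.

\bibitem{BC} A. Bahri and J.-M. Coron, The scalar-curvature problem on the standard three-dimensional sphere, J. Funct. Anal. 95 (1991), 106--172.

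\bibitem{CY} S.-Y. A. Chang and P. C. Yang, A perturbation result in prescribing scalar curvature on $S^n$, Duke Math. J. 64 (1991), 27--69.

\bibitem{CL} C.-C. Chen and C.-S. Lin, Blowing up with infinite energy of conformal metrics on $S^n$, Comm. Partial Differential Equations 24 (1999), 785--799.

\bibitem{DMPP} M. del Pino, M. Musso, F. Pacard and A. Pistoia, Torus action on $S^n$ and sign-changing solutions for conformally invariant equations, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 12 (2013), 209--237.

\bibitem{DWY} M. del Pino, J. Wei and W. Yao, Intermediate reduction method and infinitely many positive solutions of nonlinear Schr\"odinger equations with non-symmetric potentials, Calc. Var. Partial Differential Equations 53 (2015), 473--523.

\bibitem{DYY} X. Du, H. Yang and R. Yang, Large singular solutions for the conformal scalar curvature equation, arXiv:2612.05208.

\bibitem{DMW} L. Duan, M. Musso and S. Wei, Doubling the equatorial for the prescribed scalar curvature problem on $\Sp^N$, arXiv:2205.14482.

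\bibitem{GMPY} Y. Guo, M. Musso, S. Peng and S. Yan, Non-degeneracy of multi-bump solutions for the prescribed scalar curvature equations and applications, arXiv:2106.15423.

\bibitem{JP} W. Ji and Y. Pu, Finitely many solutions for the prescribed scalar curvature problem at the critical flatness order, arXiv:2610.32707.

\bibitem{Kap} N. Kapouleas, Complete constant mean curvature surfaces in Euclidean three-space, Ann. of Math. (2) 131 (1990), 239--330.

\bibitem{KW} J. L. Kazdan and F. W. Warner, Existence and conformal deformation of metrics with prescribed Gaussian and scalar curvatures, Ann. of Math. (2) 101 (1975), 317--331.

\bibitem{Leung} M. C. Leung, Construction of blow-up sequences for the prescribed scalar curvature equation on $S^n$, I, II and IV, arXiv:1110.1157 and arXiv:2107.07749.

\bibitem{Li} Y. Y. Li, Prescribing scalar curvature on $S^n$ and related problems, Part I, J. Differential Equations 120 (1995), 319--410; Part II, Comm. Pure Appl. Math. 49 (1996), 541--597.

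\bibitem{LWX} Y. Y. Li, J. Wei and H. Xu, Multi-bump solutions of $-\Delta u=K(x)u^{\frac{n+2}{n-2}}$ on lattices in $\R^n$, J. Reine Angew. Math. 743 (2018), 163--211.

\bibitem{PWW} S. Peng, C. Wang and S. Wei, Constructing solutions for the prescribed scalar curvature problem via local Pohozaev identities, J. Differential Equations 267 (2019), 2503--2530.

\bibitem{Rey} O. Rey, The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent, J. Funct. Anal. 89 (1990), 1--52.

\bibitem{SZ} R. Schoen and D. Zhang, Prescribed scalar curvature on the $n$-sphere, Calc. Var. Partial Differential Equations 4 (1996), 1--25.

\bibitem{Tal} S. D. Taliaferro, Existence of large singular solutions of conformal scalar curvature equations in $S^n$, J. Funct. Anal. 224 (2005), 192--216.

\bibitem{WY} J. Wei and S. Yan, Infinitely many solutions for the prescribed scalar curvature problem on $\Sp^N$, J. Funct. Anal. 258 (2010), 3048--3081.

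\end{thebibliography}

\end{document}
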